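\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\irr}{\chi'_{\mathrm{irr}}}
\DeclareMathOperator{\OPT}{OPT}

\title{Complexity and universality of locally irregular\\ $2$-edge-colorings of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloring is \emph{locally irregular} if the two endpoints of each edge are incident with different numbers of edges of its color.
Bensmail, Merker, and Thomassen asked whether the bipartite graphs that have such a coloring with two colors can be characterized easily, as the trees can.
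We answer this negatively, unless $\mathrm P=\mathrm{NP}$, by proving that recognizing them is NP-complete.
This holds for planar bipartite graphs of maximum degree at most $5$ and arbitrarily large girth, even when a locally irregular $3$-edge-coloring is supplied.
The underlying construction is universal: a Boolean relation is the set of extendable boundary colorings of a gadget in this class if and only if it is invariant under exchanging the colors.
On this class the problem is solvable in time $2^{O(\sqrt n)}$, and the exponent is optimal under the Exponential Time Hypothesis (ETH).
Without planarity, maximizing the number of edges that satisfy the irregularity condition is APX-complete.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple.
Given an edge-coloring $c$ and an edge $e$ incident with a vertex $v$, the \emph{label of $e$ at $v$} is the number of edges of color $c(e)$ incident with $v$, including $e$.
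We call an edge \emph{proper} if its labels at its two endpoints differ, and \emph{improper} if they agree.
The coloring is \emph{locally irregular} if all edges are proper.
A graph $G$ with such a coloring is \emph{decomposable}, and $\irr(G)$ denotes the least number of colors in one.

A closely related notion is that of a \emph{proper $\{a,b\}$-edge-weighting}, in which the edges receive weights $a\neq b$ and adjacent vertices must have different sums of incident weights.
A regular graph has such a weighting exactly when it has a locally irregular $2$-edge-coloring~\cite{BBPW,MS}.
For bipartite graphs, the weighting problem has a structural solution whenever $ab(a+b)\neq0$~\cite{TWZ,MSz}.
We show that the coloring problem behaves very differently.

\subsection{Our results}

For an integer $g\geq3$, let $\mathcal B_g$ be the class of bipartite graphs of maximum degree at most $5$ and girth at least $g$.

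First, Theorem~\ref{thm:npc} shows that deciding whether $\irr(G)\leq2$ is NP-complete for planar graphs in $\mathcal B_g$, for every fixed $g$.
The instances satisfy $\irr(G)\in\{2,3\}$.
By Corollary~\ref{cor:char}, the bipartite graphs with $\irr(G)\leq2$ have no good characterization unless $\mathrm{NP}=\mathrm{coNP}$.
Theorem~\ref{thm:eth} determines the optimal order of the exponent in the running time under ETH.

Second, we determine all conditions that a part of a graph can impose on the colors of the edges leaving it.
Any such condition is invariant under exchanging the two colors.
Theorem~\ref{thm:universal} shows that this is the only restriction, even for planar parts in $\mathcal B_g$.

Third, Theorem~\ref{thm:apx} shows that maximizing the number of proper edges in a $2$-edge-coloring is APX-complete on $\mathcal B_g$.

These results concern two colors, and they do not settle the conjecture that three colors suffice for all decomposable bipartite graphs.
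They also leave open the complexity for bipartite graphs of maximum degree $3$ or $4$.

\subsection{Motivation and previous results}

Baudon, Bensmail, Przyby\l{}o, and Wo\'zniak~\cite{BBPW} introduced locally irregular edge-colorings in connection with the $1$-$2$-$3$ conjecture.
They conjectured that $\irr(G)\leq3$ for every decomposable graph.
Sedlar and \v{S}krekovski~\cite{SS} found one connected graph that needs four colors, and the conjecture is now stated with this exception.
Lintzmayer, Mota, Sambinelli, and dos Santos~\cite{LMSS} recently proved the general bound $18$.
For bipartite graphs, Lu\v{z}ar, Przyby\l{}o, and Sot\'ak~\cite{LPS} proved the bound $7$.

Several positive results are known for two colors on bipartite graphs.
Baudon, Bensmail, and Sopena~\cite{BBS} showed how to compute $\irr$ on trees in linear time.
Two colors suffice for regular bipartite graphs of degree at least $3$~\cite{BBPW} and for $16$-edge-connected bipartite graphs~\cite{BMT}.
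Bensmail, Merker, and Thomassen~\cite[Section~5]{BMT} asked whether all bipartite graphs with $\irr(G)\leq2$ admit an easy characterization.
The corresponding question for weightings has a positive answer.
Thomassen, Wu, and Zhang~\cite{TWZ} identified the odd multi-cacti as the only connected bipartite obstructions for the weights $\{1,2\}$.
Madarasi and Szeidemann~\cite{MSz} extended this to all distinct weights with $ab(a+b)\neq0$.

On the negative side, deciding whether $\irr(G)\leq2$ is NP-complete for general graphs~\cite{BBS} and for planar graphs~\cite{ADSS}.
The work closest to ours is that of Madarasi and Simon~\cite{MS}.
They proved NP-completeness for cubic planar graphs, and also for cubic planar bipartite graphs when the colors of some edges are prescribed.
Hardness on planar bipartite graphs was also known for two other variants, in which regular color classes are allowed~\cite{ADSS} or one locally irregular subgraph of maximum size is sought~\cite{FMT}.
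To our knowledge, the complexity of the original problem on bipartite graphs was open.

We use several ideas from these papers.
Pendant trees that force a label appear in~\cite{BBS}.
The use of synchronizers together with $2$-in-$4$ constraints follows~\cite{MS}, as do the outline of the ETH argument and the majority decoding in Section~\ref{sec:apx}.
Crossings in $2$-in-$4$ formulas are known to be removable~\cite[Lemma~20]{Sch}; we include a short construction for completeness.
The synchronizers of~\cite{MS} are built from triangles.
Our main new ingredient is a bipartite synchronizer, given in Lemma~\ref{lem:sync}.

\section{Bipartite gadgets}\label{sec:gadgets}

Fix $g\geq3$.
The colors are $0$ and $1$ unless we say otherwise.
We first construct trees that transmit a color without restricting the labels at their neighbors.
We then use them to force three edges to have the same color.

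\subsection{Links and wires}

A \emph{gadget} is a graph together with some dangling edges, called \emph{ports}, each of which has only one endpoint.
Ports are colored and are counted in degrees and labels.
The \emph{label of a port} is its label at its endpoint.
A coloring of a gadget is \emph{valid} if every edge other than the ports is proper.

To \emph{attach} a port to a vertex is to make that vertex its second endpoint.
To \emph{join} two ports is to merge them into one edge.
Valid colorings combine across a joined pair exactly when the two ports have the same color and different labels.

A \emph{link} is a connected gadget with a left and a right port whose endpoints are connected by a unique path, called the \emph{spine}.
Its \emph{order} is the number of vertices on the spine.
We say that a link has \emph{sign} $\varepsilon\in\mathbb Z_2$ and \emph{profile} $\Pi\subseteq\mathbb N^2$ if the following holds: a valid coloring with port colors $(s,t)$ and port labels $(p,q)$ exists if and only if
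\[
 s+t\equiv\varepsilon\pmod2\qquad\text{and}\qquad(p,q)\in\Pi.
\]
The concatenation $XY$ is formed by joining the right port of $X$ to the left port of $Y$.
Signs and orders add under concatenation, and
\begin{equation}\label{eq:concat}
 \Pi_{XY}=\{(p,q'):(p,q)\in\Pi_X,\ (p',q')\in\Pi_Y,\ q\neq p'\}.
\end{equation}
We write $X^i$ for the concatenation of $i$ copies of $X$.

We start with three one-port gadgets $T_1,T_2,T_3$ and three links $D,A,B$.
All six are trees.
\begin{itemize}
\item $T_1$ is a single vertex with one port.
\item $T_2$ consists of two adjacent vertices, one of which has a port.
\item $D$ consists of two adjacent vertices, each of which has a port.
\item $A$ is a vertex with two ports, to which a copy of $T_2$ is attached.
\item $T_3$ is obtained by joining one port of $A$ to the port of another copy of $T_2$.
\item $B$ is a vertex with two ports, to which a copy of $T_2$ and a copy of $T_3$ are attached.
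\end{itemize}

\begin{lemma}\label{lem:basic}
For $i\in\{1,2,3\}$, the gadget $T_i$ has a valid coloring with either port color, and its port has label $i$ in every valid coloring.
The three links have the following parameters.
\[
\begin{array}{c|ccc}
 &\text{order}&\text{sign}&\text{profile}\\\hline
 D&2&1&\{(1,2),(2,1)\}\\
 A&1&0&\{(2,2),(3,3)\}\\
 B&1&0&\{(3,3),(4,4)\}
\end{array}
\]
\end{lemma}
\begin{proof}
The statement for $T_1$ is immediate.
The inner edge of $T_2$ has label $1$ at the leaf, so it is proper exactly when it has the color of the port.
The port then has label $2$.

The inner edge of $D$ is proper exactly when its color agrees with the color of precisely one port.
Thus the ports have different colors, and the two colors of the inner edge give the two listed pairs.

In $A$, the edge leading to $T_2$ must not have label $2$ at the central vertex.
It has that label exactly when the ports have different colors.
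If the ports have the same color, then this edge may have either color, and the port labels are $(3,3)$ or $(2,2)$ accordingly.
Joining one port to $T_2$ excludes $(2,2)$, which proves the statement for $T_3$.

Finally, consider the four edges at the central vertex of $B$.
If each color occurs twice, then the edge leading to $T_2$ is improper.
If one color occurs exactly three times, then the edge leading to $T_3$ must have the other color.
This choice is valid and gives equal port colors with labels $(3,3)$.
Giving all four edges the same color is also valid and gives the labels $(4,4)$.
\end{proof}

A \emph{wire} is a link of the form $D^iAD$ or $D^iADAD$, where $i\geq1$.
It is \emph{long} if $i\in\{g,g+1\}$.
Every wire is a tree of maximum degree $3$, and every long wire has order greater than $g$.

\begin{lemma}\label{lem:wire}
Every wire has profile $\{1,2\}\times\{1,2\}$.
There is a long wire with any prescribed sign and any prescribed parity of its order.
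\end{lemma}
\begin{proof}
By~\eqref{eq:concat}, the profile of $D^i$ is $\{(1,2),(2,1)\}$.
Choose the labels $(3,3)$ in each copy of $A$.
These are compatible with both label pairs of every power of $D$, so the two outer labels can be chosen independently from $\{1,2\}$.
The wire $D^iAD$ has odd order and sign $i+1$, while $D^iADAD$ has even order and sign $i$, with signs taken modulo $2$.
\end{proof}

Thus, whatever labels its two port edges receive at their outer endpoints, a wire can be colored so that both edges are proper.
The only condition that a wire imposes on the rest of a graph is the one given by its sign.

\subsection{Synchronizers and clause gadgets}

To \emph{close} a link at a vertex $v$ outside it is to attach both ports to $v$.
This creates exactly one cycle, whose length is one more than the order of the link.
Closing a bipartite link of odd order therefore preserves bipartiteness.

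Let $D^+$ be obtained from $D$ by closing a long wire of sign $1$ and odd order at each of its two vertices.
Put
\[
 L=A^{2g+1}D^+.
\]
The \emph{synchronizer} $S$ is a vertex with three ports at which a copy of $L$ is closed.
We call this vertex its \emph{center}.

\begin{lemma}\label{lem:sync}
A coloring of the three ports of $S$ extends to a valid coloring if and only if all three have the same color.
In that case, each port has label $4$.
\end{lemma}
\begin{proof}
Each closed wire in $D^+$ contributes exactly one edge of each color at its vertex.
By Lemma~\ref{lem:wire}, it imposes no further condition.
Hence all labels on the three edges of $D$ increase by one, and $D^+$ has sign $1$ and profile $\{(2,3),(3,2)\}$.

The copies of $A$ in $A^{2g+1}$ alternate between $(2,2)$ and $(3,3)$, so this link has sign $0$ and profile $\{(2,2),(3,3)\}$.
In $L$, the pair $(2,2)$ must be followed by $(3,2)$, and the pair $(3,3)$ by $(2,3)$.
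Therefore $L$ has sign $1$ and profile $\{(2,2),(3,3)\}$.
Its ports have \emph{different colors but equal labels}.

Suppose that exactly $j$ ports of $S$ have color $1$.
The two edges leading to $L$ then have the labels $j+1$ and $4-j$ at the center.
If $j\in\{1,2\}$, these labels are $2$ and $3$.
One of them equals the common port label of $L$, so the corresponding edge is improper.
If $j\in\{0,3\}$, the labels are $1$ and $4$, and every valid coloring of $L$ makes both edges proper.
The common color of the three ports then occurs four times at the center.
\end{proof}

Let $F$ be the link obtained by joining one port of $S$ to $T_1$.
By Lemma~\ref{lem:sync}, it has sign $0$ and profile $\{(4,4)\}$.
By~\eqref{eq:concat}, the link $FB$ has sign $0$ and profile $\{(4,3)\}$.
The \emph{clause gadget} $C$ is formed from two copies of $F$ and two copies of $FB$ by attaching their right ports to one new vertex $u$.
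Their four left ports are the ports of $C$.

\begin{lemma}\label{lem:clause}
A coloring of the ports of $C$ extends to a valid coloring if and only if exactly two ports have color $1$.
\end{lemma}
\begin{proof}
The four links have valid colorings exactly when the edges at $u$ repeat the colors of the ports.
These edges then have the labels $4,4,3,3$ at their other endpoints.
If all four have the same color, then the two edges leading to copies of $F$ are improper.
If exactly three have the same color, then one of these three leads to a copy of $FB$ and is improper.
If each color occurs twice, then all labels at $u$ are $2$, and all four edges are proper.
\end{proof}

\subsection{Assembling the gadgets}

A \emph{network} consists of disjoint copies of $S$, $C$, and $T_1$, called \emph{pieces}, and disjoint pairs of their ports, called \emph{connections}.
Every connection has a sign in $\mathbb Z_2$.
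The unpaired ports are \emph{external}.
A \emph{solution} is a coloring of all ports with the following properties:
\begin{itemize}
\item the three ports of each copy of $S$ have the same color;
\item exactly two ports of each copy of $C$ have color $1$;
\item the two colors in each connection sum to its sign modulo $2$.
\end{itemize}
The piece $T_1$ imposes no condition, so connecting a port to it leaves the color of that port free.
A network or gadget is \emph{plane} if it is drawn without crossings in a disk, with its external ports ending on the boundary.
In a drawing of a network, the pieces are points.

\begin{lemma}\label{lem:assembly}
From a network $N$ with $r$ pieces, one can construct in polynomial time a gadget $G_N\in\mathcal B_g$ with $O(gr)$ vertices whose ports are the external ports of $N$, such that the following statements hold.
\begin{enumerate}
\item A coloring of these ports extends to a valid coloring of $G_N$ if and only if it extends to a solution of $N$.
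\item If $N$ is plane, then $G_N$ has a plane drawing with the same cyclic order of external ports.
\item If $N$ has no external ports, then a locally irregular $3$-edge-coloring of $G_N$ can be constructed in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
The only cycles in a piece are those created by closing a long wire of odd order or the link $L$, whose order is $2g+3$.
These cycles are even, longer than $g$, and pairwise edge-disjoint.
Hence every piece is a bipartite cactus.
The centers of synchronizers have degree $5$, and all other vertices have degree at most $4$.

Fix a bipartition of each piece.
Replace each connection by a long wire of the same sign, joined to its two ports.
Choose the order of the wire to be odd if the endpoints of these ports lie in the same class, and even otherwise.
The bipartitions then extend over all wires.
A cycle of the resulting gadget $G_N$ either lies in a piece or contains the spine of a long wire.
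Thus $G_N\in\mathcal B_g$, and the size bound is clear.

The first statement follows from Lemmas~\ref{lem:wire}, \ref{lem:sync}, and~\ref{lem:clause}.
For the second, a cactus has a drawing with all vertices on the outer face, so each piece can be drawn in a small disk with its ports reaching the boundary.
The condition imposed by a piece is symmetric in its ports.
We may therefore match these ports to the incident connections in whichever cyclic order the drawing requires.

For the third statement, give each piece a valid coloring, independently of the others.
Consider a wire replacing a connection, and let $d\geq2$ be its number of copies of $D$.
In a triangle, any two vertices, equal or distinct, are connected by a walk of length $d$.
With three colors, we can therefore pass from one prescribed end color to the other, changing the color across every copy of $D$ and retaining it across every copy of $A$.
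Each copy can be completed using two colors, with either of the label pairs in Lemma~\ref{lem:basic}.
Choosing these pairs as in Lemma~\ref{lem:wire} makes all edges of the wire proper, including its two end edges.
\end{proof}

\section{Locally irregular $2$-edge-colorings in planar bipartite graphs}

In this section, we encode Boolean formulas by plane networks.
This gives NP-completeness, the characterization of realizable relations, and the lower bound under ETH.

\subsection{NP-completeness and universality}

A constraint $\operatorname{NAE}(\ell_1,\dots,\ell_q)$ requires that the literals $\ell_1,\dots,\ell_q$ do not all have the same value.
Repeated literals are allowed.

\begin{lemma}\label{lem:formula}
Let $\Phi$ be a conjunction of NAE constraints with $s$ literal occurrences, and let $x_1,\dots,x_k$ be distinguished variables, where $k\geq0$.
One can construct in polynomial time a plane network with $O((s+k)^2)$ pieces and $k$ external ports, numbered in cyclic order, with the following property.
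A coloring $(t_1,\dots,t_k)$ of these ports extends to a solution if and only if the assignment $x_i=t_i$ extends to a satisfying assignment of $\Phi$.
\end{lemma}
\begin{proof}
By repeating literals, assume that every constraint has at least three arguments.
A constraint with $q\geq4$ arguments is equivalent to
\[
 \exists y\quad
 \operatorname{NAE}(\ell_1,\ell_2,y)\wedge
 \operatorname{NAE}(\neg y,\ell_3,\dots,\ell_q),
\]
where $y$ is a new variable.
We may therefore assume that there are $O(s)$ constraints, each with exactly three arguments.

Represent each variable by a chain of synchronizers with connections of sign $0$, long enough to provide one port for each occurrence.
For a distinguished variable, reserve one further port as an external port.
Connect every unused port to its own copy of $T_1$.
In a solution, all ports of the chain have a common color, which represents the value of the variable.

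Represent each constraint by a clause gadget with one port connected to a copy of $T_1$.
Three binary values can be completed to four values of sum $2$ exactly when they are not all equal.
Connect the other three ports to the appropriate variable chains, using sign $0$ for a positive literal and sign $1$ for a negative one.
This network has the required solutions and $O(s+k)$ pieces, but it need not be planar.

\begin{claim}
There is a plane network with four pieces and four external ports such that colors $(x,y,x',y')$, listed in cyclic order, extend to a solution if and only if $x=x'$ and $y=y'$.
\end{claim}
\begin{proof}
Arrange a clause gadget $C_1$, a synchronizer $S_1$, a clause gadget $C_2$, and a synchronizer $S_2$ in this cyclic order.
Add connections $C_1S_1$ and $C_2S_2$ of sign $1$, and connections $S_1C_2$, $S_2C_1$, and $C_1C_2$ of sign $0$.
These form a $4$-cycle with a chord, and each piece has one remaining port.
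Let these ports have the colors $x,y,x',y'$, respectively.
If $m$ is the color on the chord, then the two clause conditions are
\[
 x+m-1=y-y',\qquad x'+m-1=y'-y.
\]
If $y\neq y'$, one equation forces $m=1$ and the other forces $m=0$.
If $y=y'$, the equations say that $x=x'=1-m$.
\end{proof}

Draw the network in a disk, with the external ports reaching the boundary in the required order.
Use a bounded number of straight segments in general position for each connection and external port.
There are $O((s+k)^2)$ crossings.
Replace each of them by the network from the claim.
When a connection is divided into several parts, give one part its original sign and all other parts sign $0$.
The new connections along an external port receive sign $0$.
The resulting network is plane and has the same extendable external colorings.
\end{proof}

\begin{theorem}\label{thm:npc}
For every fixed $g\geq3$, deciding whether a planar bipartite graph of maximum degree at most $5$ and girth at least $g$ has a locally irregular $2$-edge-coloring is NP-complete.
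This remains true when a locally irregular $3$-edge-coloring is part of the input.
\end{theorem}
\begin{proof}
A coloring can be verified by computing its labels, so the problem belongs to NP.

Given a nonempty \textsc{3-SAT} formula $\Psi$, introduce one new variable $f$.
Form $\Phi$ by replacing each clause $\ell_1\vee\ell_2\vee\ell_3$ with $\operatorname{NAE}(\ell_1,\ell_2,\ell_3,f)$.
The satisfying assignments of $\Phi$ are closed under complementation, and those with $f=0$ correspond exactly to the satisfying assignments of $\Psi$.
Hence the two formulas are equisatisfiable.

Apply Lemma~\ref{lem:formula} with $k=0$, followed by Lemma~\ref{lem:assembly}.
We obtain a planar graph $G\in\mathcal B_g$ together with a locally irregular $3$-edge-coloring.
Since $G$ has no ports, its valid colorings are precisely its locally irregular $2$-edge-colorings.
One exists if and only if $\Psi$ is satisfiable.
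\end{proof}

Every wire contains two adjacent vertices of degree $2$, so one color never suffices for these graphs.
Thus $\irr(G)=2$ if $\Psi$ is satisfiable, and $\irr(G)=3$ otherwise.

\begin{corollary}\label{cor:char}
Unless $\mathrm{NP}=\mathrm{coNP}$, the bipartite graphs without a locally irregular $2$-edge-coloring do not admit certificates of polynomial size that are verifiable in polynomial time.
\end{corollary}
\begin{proof}
Such certificates would place the NP-complete problem of Theorem~\ref{thm:npc} in coNP.
\end{proof}

A gadget with $k$ numbered ports \emph{realizes} a relation $R\subseteq\{0,1\}^k$ if $R$ is the set of port colorings that extend to valid colorings.

\begin{theorem}\label{thm:universal}
Let $k\geq1$, $g\geq3$, and $R\subseteq\{0,1\}^k$.
The following statements are equivalent.
\begin{enumerate}
\item Some gadget realizes $R$.
\item The relation $R$ is closed under complementing all coordinates.
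\item Some plane gadget in $\mathcal B_g$, with its ports numbered in cyclic order, realizes $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
The third statement implies the first.
The first implies the second because exchanging the colors changes no label.

Assume the second statement.
For each $t\in\{0,1\}^k\setminus R$, take the constraint $\operatorname{NAE}(\ell_1,\dots,\ell_k)$, where $\ell_i=x_i$ if $t_i=0$ and $\ell_i=\neg x_i$ if $t_i=1$.
This constraint excludes exactly $t$ and its complement, neither of which belongs to $R$.
The conjunction of these constraints therefore defines $R$.
Lemmas~\ref{lem:formula} and~\ref{lem:assembly} give the required gadget.
\end{proof}

\subsection{A tight bound on the running time}

We use the following consequence of the sparsification lemma~\cite{IPZ}: under ETH, \textsc{3-SAT} with $M$ clauses cannot be decided in time $2^{o(M)}$.

\begin{theorem}\label{thm:eth}
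Fix $g\geq3$.
The existence of a locally irregular $2$-edge-coloring of an $n$-vertex planar graph in $\mathcal B_g$ can be decided in time $2^{O(\sqrt n)}$.
Under ETH, it cannot be decided in time $2^{o(\sqrt n)}$.
\end{theorem}
\begin{proof}
For a formula with $M$ clauses, the graph in the proof of Theorem~\ref{thm:npc} has $O(M^2)$ vertices.
An algorithm with running time $2^{o(\sqrt n)}$ would therefore decide \textsc{3-SAT} in time $2^{o(M)}$.

The upper bound is a standard dynamic program.
Recursive use of the planar separator theorem~\cite{LT} gives, in polynomial time, a tree decomposition with bags of size $O(\sqrt n)$.
A state at a bag $X$ colors all edges incident with $X$ so that every edge with both endpoints in $X$ is proper.
There are at most $2^{5|X|}$ states.
States at adjacent bags are compatible if they agree on the edges that both of them color.
The bags containing at least one endpoint of a given edge form a subtree.
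Hence choices of one state per bag that are compatible along the tree correspond exactly to locally irregular $2$-edge-colorings.
Their existence can be tested from the leaves to the root in time $2^{O(\sqrt n)}$.
\end{proof}

\section{APX-completeness for bipartite graphs}\label{sec:apx}

Let $\OPT(G)$ be the largest number of proper edges in a $2$-edge-coloring of $G$.

\begin{theorem}\label{thm:apx}
For every fixed $g\geq3$, maximizing the number of proper edges in a $2$-edge-coloring is APX-complete on $\mathcal B_g$.
\end{theorem}
\begin{proof}
An isolated edge is never proper.
Every other edge $e$ has an adjacent edge $e'$, and recoloring $e'$ changes exactly one of the two labels of $e$.
Thus $e$ is proper with probability at least $1/2$ in a uniformly random coloring.
Its status depends on at most nine edges, so the method of conditional expectations gives a polynomial-time $1/2$-approximation.

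For hardness, we use the APX-hardness of \textsc{Max Cut} on cubic graphs~\cite{AK}.
Let $H$ be a cubic graph with $m$ edges and maximum cut size $\operatorname{mc}(H)$.
Form a network with a synchronizer for each vertex of $H$ and a connection of sign $1$ for each edge.
Let $G$ be the graph constructed in Lemma~\ref{lem:assembly}.

Suppose that a cut of $H$ leaves $b$ edges uncut.
Give each synchronizer a valid coloring whose port color is the side of the corresponding vertex.
The wires of the cut edges can be completed without improper edges.
The wire of an uncut edge has the form $DW$, where $W$ is a wire of sign $0$.
Give all three edges of this first copy of $D$ the common end color.
Its inner edge is improper, while its left edge has the labels $4$ and $2$ and is proper.
By Lemma~\ref{lem:wire}, all edges of $W$, including its end edges, can be made proper.
We obtain a coloring of $G$ with exactly $b$ improper edges.

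Conversely, take a coloring of $G$ with $b$ improper edges.
Place each vertex of $H$ on the side given by the majority color of its three ports.
Consider an uncut edge of $H$.
If both of its ports have the majority colors of their synchronizers, then its wire has equal end colors.
Since the wire has sign $1$, one of its inner edges is improper, and we charge the uncut edge to it.
Otherwise, one of the two ports has the minority color at its synchronizer.
By Lemma~\ref{lem:sync}, this synchronizer contains an improper edge other than its ports, and we charge the uncut edge to that edge.
A synchronizer has at most one minority port, so no edge of $G$ is charged twice.
The cut therefore has size $\gamma\geq m-b$.

The two constructions show that $\OPT(G)=|E(G)|-m+\operatorname{mc}(H)$, and that the recovered cut satisfies
\[
 \operatorname{mc}(H)-\gamma\leq\OPT(G)-\bigl(|E(G)|-b\bigr).
\]
Moreover, $\OPT(G)\leq|E(G)|=O(gm)$ and $m\leq2\operatorname{mc}(H)$.
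Since $g$ is fixed, these inequalities show that the construction is an $L$-reduction.
\end{proof}

\end{document}
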